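\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\ER}{\mathsf{ER}}
\newcommand{\MTT}{\mathsf{MTT}}
\newcommand{\PMTT}{\mathsf{PMTT}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
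\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\uh}{{\upharpoonright}}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\Good}{Good}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Coloring products of trees in reverse mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov and Patey showed that the tree theorem for pairs ($\TT^2_2$) lies strictly between Ramsey's theorem for pairs ($\RT^2_2$) and arithmetical comprehension ($\ACA$). We show that this interval contains an infinite strictly increasing sequence of classical partition theorems. Milliken's tree theorem for height $2$ becomes strictly stronger with each tree added to the product, even on $\omega$-models of $\WKL$. We also show that all these principles together do not imply the Erd\H{o}s--Rado theorem $\eta\to(\aleph_0,\eta)^2$. In particular $\TT^2_2$ does not imply it, which settles one direction of a question of Frittaion and Patey and of Dzhafarov and Patey. Both results rest on one preservation theorem, which reduces them to finite statements of Halpern--L\"auchli type. The finite statement that detects the number of trees is proved by set-theoretic forcing.
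\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Reverse mathematics asks which set existence axioms are needed to prove a given theorem of ordinary mathematics. Theorems are formalized in second-order arithmetic and compared over a base theory, $\RCA$, whose $\omega$-models are the Turing ideals. Two extensions of this theory will concern us. The system $\WKL$ adds that every infinite binary tree has a path, and the stronger system $\ACA$ adds that every set has a Turing jump. Simpson \cite{Simpson} is the standard reference.

Most classical theorems are equivalent to one of a handful of such systems. The best-known exception is the following.

\begin{statement}[Ramsey's theorem for pairs ($\RT^2_2$)]
Every $f:[\omega]^2\to2$ is constant on $[H]^2$ for some infinite set $H$.
\end{statement}

Seetapun \cite{SS} proved that $\RT^2_2$ is strictly weaker than $\ACA$. Many more exceptional principles were found afterwards, but nearly all of them are consequences of $\RT^2_2$. This raised the problem of what natural mathematics lies \emph{above} $\RT^2_2$ and below $\ACA$. Two candidates were proposed, one by Chubb, Hirst, and McNicholl \cite{CHM}, and the other, a theorem of Erd\H{o}s and Rado \cite{ER52}, by Frittaion and Patey \cite{FP}.

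\begin{statement}[Tree theorem for pairs ($\TT^2_2$)]
Every $2$-coloring of the comparable pairs of $2^{<\omega}$ is constant on the comparable pairs of some subset order-isomorphic to $2^{<\omega}$.
\end{statement}

\begin{statement}[Erd\H{o}s--Rado theorem ($\ER^2_2$)]
Every $f:[\Qb]^2\to2$ has an infinite homogeneous set of color $0$, or a homogeneous set of color $1$ whose order type is $\eta$, that of $\Qb$.
\end{statement}

Patey \cite{PateyTT} showed that $\RT^2_2$ does not imply $\TT^2_2$. Dzhafarov and Patey \cite{DP} then showed that $\TT^2_2$ does not imply $\ACA$, and that $\RT^2_2$ does not imply $\ER^2_2$. Chong, Li, Liu, and Yang \cite{CLLY} proved that $\TT^2_2$ does not even imply $\WKL$. Further inhabitants of the interval have since been identified. One is the Carlson--Simpson lemma for $1$-variable words (Liu and Patey \cite{LP}; see also \cite{LHP}). Another is the height $2$ case of Milliken's tree theorem \cite{Milliken}, a central result of structural Ramsey theory, which we now recall.

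\begin{definition}\
\begin{enumerate}
\item A \emph{tree} is a nonempty set $T\subseteq\omega^{<\omega}$, closed under initial segments, in which every node has a finite, nonzero number of immediate successors. A tree is always given with a function listing its nodes of each length.
\item Let $L=\{\ell_0<\ell_1<\cdots\}\subseteq\omega$ be nonempty. A \emph{strong subtree} of $T$ with \emph{level set} $L$ is a set $S=\bigcup_{k<|L|}S(k)$ such that $S(k)$ consists of nodes of $T$ of length $\ell_k$, $S(0)$ is a singleton, and $S(k+1)$ is obtained by choosing exactly one extension of each immediate successor in $T$ of each node of $S(k)$.
\item A \emph{forest} is a nonempty finite family $R=(R_j)_{j\in J}$ of strong subtrees of given ambient trees, all with the same level set. Its \emph{height} is the size of this level set.
\item A \emph{subforest} of $R$ is a forest $(R'_j)_{j\in J}$, with the same ambient trees, such that $R'_j\subseteq R_j$ for all $j$. The set of subforests of $R$ of height $n$ is $\Sub_n(R)$.
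\end{enumerate}
\end{definition}

\begin{statement}[{Milliken's theorem for height $n$ and $d$ trees ($\MTT^n[d]$)}]
For every $d$-tuple $T$ of trees and every $f:\Sub_n(T)\to2$, there is an infinite subforest $S$ of $T$ such that $f$ is constant on $\Sub_n(S)$.
\end{statement}

We write $\PMTT^n$ for $(\forall d)\,\MTT^n[d]$. These statements are the subject of a monograph by Angl\`es d'Auriac, Cholak, Dzhafarov, Monin, and Patey \cite{ACDMP}. They proved that $\PMTT^1$, which is the Halpern--L\"auchli theorem \cite{HL}, is computably true, that height $n\geq3$ gives exactly $\ACA$, and that $\PMTT^2$ is strictly weaker than $\ACA$. So, on $\omega$-models, the number of trees is irrelevant at every height other than $2$.

Each of the principles above has been separated from both ends of the interval. As far as we know, however, no two of them have been separated from each other by an $\omega$-model, and it remained possible that they all describe one level of strength. We show that there are infinitely many levels.

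\begin{mainA}
For every $d\geq1$, there is an $\omega$-model of $\WKL+\MTT^2[d]$ in which $\MTT^2[d+1]$ fails. Hence, over $\RCA$,
\[
\RT^2_2<\TT^2_2\leq\MTT^2[1]<\MTT^2[2]<\MTT^2[3]<\cdots<\PMTT^2<\ACA .
\]
\end{mainA}

The failure is extreme. There is a computable coloring for $d+1$ binary trees, with infinitely many colors, such that no infinite subforest in the model omits a single color. Our second result shows that the whole hierarchy still misses the Erd\H{o}s--Rado theorem.

\begin{mainB}
There is an $\omega$-model of $\WKL+\PMTT^2$ in which $\ER^2_2$ fails. In particular, $\WKL\nvdash\TT^2_2\to\ER^2_2$.
\end{mainB}

Whether $\TT^2_2$ implies $\ER^2_2$, or conversely, was asked in \cite[Question 5.2]{FP} and is the first question of \cite[Section 6]{DP}. We do not decide the converse.

The proofs start from a family of hyperimmune functions, one for each possible local behavior of a coloring, and control \emph{which} of them stay hyperimmune when a solution is added. For Main Theorem A, the functions are indexed by the $2$-colorings of finite $(d+1)$-dimensional grids. A homogeneous product of $d$ trees imposes a $d$-parameter family of constraints on these colorings. We show that the constraints can be confined to boundedly many hypersurfaces of the grid, so that the surviving colorings remain locally arbitrary elsewhere.

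Several ingredients have earlier sources. Separation by preservation of hyperimmunity is due to Patey \cite{PateyHyp}. The division into a stable and a cohesive part comes from Cholak, Jockusch, and Slaman \cite{CJS}, and was used for trees in \cite{DP,ACDMP}. Our fan property is a finitary, higher-dimensional relative of the Halpern--L\"auchli ideals of Chodounsk\'y, Guzm\'an, and Hru\v{s}\'ak \cite{CGH}. To verify it, we adapt Harrington's forcing proof of the Halpern--L\"auchli theorem (see \cite{Dobrinen}), arguing inside the generic extension as Lambie-Hanson and Zucker \cite{LHZ} do.

Section \ref{S:defns} fixes notation and introduces scales and the fan property. Section \ref{S:HL} proves a preservation theorem for arbitrary instances of the Halpern--L\"auchli theorem, and Section \ref{S:MTT} extends it to effective instances of $\MTT^2[d]$. Main Theorem A is proved in Section \ref{S:grids}, and Main Theorem B in Section \ref{S:ER}. The latter does not depend on Section \ref{S:grids}.

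\section{Background and definitions}\label{S:defns}

We first record the easy implications in Main Theorem A.

\begin{proposition}\label{prop:easy}
$\RCA$ proves $\MTT^2[d+1]\to\MTT^2[d]$ and $\MTT^2[1]\to\TT^2_2$.
\end{proposition}

\begin{proof}
For the first implication, add a tree that the coloring ignores. For the second, given an instance $f$ of $\TT^2_2$, color the strong subtree $\{\sigma,\rho_0,\rho_1\}$ of $2^{<\omega}$, where $\rho_0\succeq\sigma0$, by $f(\sigma,\rho_0)$. Let $\iota$ be the canonical isomorphism from $2^{<\omega}$ onto a homogeneous strong subtree. The nodes $\iota(0b_00b_1\cdots0b_{n-1})$, for $n\geq0$ and $b_i<2$, form a solution to $f$.
\end{proof}

The members of a forest may overlap or coincide, so we regard each node as tagged with the index of its tree. For a forest $R=(R_j)_{j\in J}$, let $R(k)$ be the disjoint union of the sets $R_j(k)$. Members of $\Sub_1(R)$ are identified with tuples of nodes of equal length. The two levels of a member of $\Sub_2(R)$ are its \emph{root} and its \emph{top}. In computability statements, the ambient trees count as part of a forest.

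Let $X$ be an infinite forest. We write $X\uh k$ for its first $k$ levels, which is empty if $k=0$. We write $X^{[k]}$ for the forest indexed by $X(k)$ whose $u$th tree consists of the nodes of $X$ extending $u$. The following facts are immediate from the definitions, and will be used without comment.
\begin{itemize}
\item If $L$ is an infinite subset of the level set of $X$, then $X$ has an $(X\oplus L)$-computable subforest with level set $L$.
\item If $E$ is a finite or infinite subforest of $X^{[k]}$, then the nodes of $X\uh k$ and $E$ together form a subforest of $X$. We denote it by $(X\uh k)*E$.
\item Every finite subforest of $X$ is an initial segment of an infinite $X$-computable subforest, whose remaining levels lie above any prescribed bound.
\end{itemize}
When a finite forest is used as an oracle, a computation counts as convergent only if it queries no node longer than those on the last level.

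\begin{theorem}[Halpern and L\"auchli \cite{HL}; effective form {\cite[Chapter 3]{ACDMP}}]\label{thm:HL}
Let $R$ be an infinite forest and $A$ a finite coloring of $\Sub_1(R)$. Then $A$ is constant on $\Sub_1(R')$ for some infinite $(R\oplus A)$-computable subforest $R'$.
\end{theorem}

\begin{definition}
Let $R=(R_j)_{j\in J}$ be an infinite forest, and let $h<n$. An \emph{$(h,n)$-fan} of $R$ is the top $B=(B_j)_{j\in J}$ of a member of $\Sub_2(R)$ whose root lies in $R(h)$ and whose top lies in $R(n)$. We write $\prod B$ for $\prod_{j\in J}B_j$.
\end{definition}

\begin{lemma}\label{lem:fan}
For every infinite forest $R$ and every $q\geq1$, there is an $n\geq1$ such that each $q$-coloring of $\prod_jR_j(n)$ is constant on $\prod B$ for some $h<n$ and some $(h,n)$-fan $B$. Such an $n$ can be computed from $R$ and $q$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:HL} and K\"onig's lemma, there is an $n$ such that every $q$-coloring of $\Sub_1(R\uh(n+1))$ is constant on $\Sub_1(p)$ for some $p\in\Sub_2(R\uh(n+1))$. Assign to each node of $R\uh(n+1)$ an extension in $R(n)$. Given a coloring of $\prod_jR_j(n)$, pull it back along this assignment and take such a $p$. The image of the top of $p$ is the required fan. The property of $n$ is decidable from $R$, so $n$ can be found by search.
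\end{proof}

A function $g:\omega\to\omega$ is \emph{$Z$-hyperimmune} if for every total $Z$-computable function $\beta$ there is an $m$ with $\beta(m)<g(m)$. By the hyperimmune-free basis theorem \cite{JS}, every set $Z$ belongs to a countable $\omega$-model $\Mc$ of $\WKL$ in which each function is bounded by a $Z$-computable one. We call such an $\Mc$ a \emph{$Z$-dominated Scott ideal}. A $Z$-hyperimmune function is hyperimmune relative to every member of $\Mc$.

We now introduce the notions used to measure how many functions in a family are hyperimmune.

\begin{definition}
A \emph{scale} on a computable set $C$ declares, for all $t,K\in\omega$, certain nonempty subsets of $C$ to be \emph{$(t,K)$-large}. A set is \emph{large} if, for some $K$, it is $(t,K)$-large for every $t$. We require that:
\begin{enumerate}
\item a set is $(t,K)$-large if and only if it has a finite $(t,K)$-large subset;
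\item every $(t+1,K)$-large set is $(t,K)$-large;
\item $C$ is large.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:fanprop}
A scale has the \emph{$d$-fan property} if for every $K$, every $d$-tuple of trees $I=(I_i)_{i<d}$, and every sequence $(t_h)_{h\in\omega}$ of integers, there are $n$ and $t$ with the following property. Whenever $Y$ is $(t,K)$-large and $F_c:\prod_iI_i(n)\to2$ is given for each $c\in Y$, there are $h<n$, an $(h,n)$-fan $B$ of $I$, and $e<2$ such that
\[
\{c\in Y: F_c\text{ has constant value $e$ on }\textstyle\prod B\}
\]
is $(t_h,h)$-large.
\end{definition}

\noindent Thus the parameter $K$ may deteriorate, but only to the level of the root of the fan.

\begin{definition}
Fix a scale on $C$. Given a family of functions $(g_c)_{c\in C}$, let $\Hyp(Z)$ be the set of $c\in C$ such that $g_c$ is $Z$-hyperimmune. A principle \emph{preserves} the scale if, for every such family and every $Z$ with $\Hyp(Z)$ large, each $Z$-computable instance has a solution $G$ with $\Hyp(Z\oplus G)$ large.
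\end{definition}

\begin{lemma}\label{lem:model}
Suppose that each of countably many $\Pi^1_2$ principles preserves a scale on $C$. Then there are a $\Delta^0_2$ function $\tau:\omega\to C$ and an $\omega$-model $\Nc$ of $\WKL$ and these principles such that, for every $Z\in\Nc$, the set
\[
\Hit(Z)=\{c\in C:\tau^{-1}(c)\cap L\text{ is infinite for every infinite }L\leq_TZ\}
\]
is large.
\end{lemma}

\begin{proof}
Let $c_0,c_1,\ldots$ be a computable list of $C$ in which every element occurs infinitely often. Put $\mu(0)=0$, and let $\mu(n+1)$ be the least number exceeding $\mu(n)$ and all convergent values $\Phi_e(\mu(n))$ with $e\leq n$. Let $\tau$ have value $c_n$ on the interval $[\mu(n),\mu(n+1))$. Define $g_c(\mu(n))=\mu(n+1)$ when $c_n=c$, and let $g_c$ be $0$ elsewhere.

By the choice of $\mu$ we have $\Hyp(\emptyset)=C$. Moreover, $\Hyp(Z)\subseteq\Hit(Z)$ for every $Z$. Indeed, let $c\in\Hyp(Z)$ and let $L\leq_TZ$ be infinite. For some $m$ we have $\min(L\cap[m,\infty))<g_c(m)$, and $\tau$ takes the value $c$ at this element of $L$. The same applies to every tail of $L$.

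Weak K\"onig's lemma preserves every scale, by the hyperimmune-free basis theorem. We can therefore build $\emptyset=Z_0\leq_TZ_1\leq_T\cdots$ with each $\Hyp(Z_n)$ large, so that every relevant instance computable from some $Z_n$ has a solution computable from a later one. Let $\Nc$ be the Turing ideal generated by the $Z_n$.
\end{proof}

Both of our constructions use forcing conditions of the form $(k,X)$, where $X$ is an infinite forest. We think of $X\uh k$ as the part already built. A condition $(k',X')$ \emph{extends} $(k,X)$ if $k'\geq k$, $X'$ is a subforest of $X$, and $X'\uh k=X\uh k$. A descending sequence of conditions $(k_s,X_s)$ with $k_s\to\infty$ yields an infinite forest $G=\bigcup_sX_s\uh k_s$, which is a subforest of every $X_s$.

\section{Partitions of forests and strong preservation}\label{S:HL}

In this section we treat colorings of height $1$. No effectivity is assumed of the coloring.

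\begin{theorem}\label{thm:strong}
Fix a scale with the $d$-fan property, a family $(g_c)_{c\in C}$, and a set $Z$ with $\Hyp(Z)$ large. Let $S=(S_i)_{i<d}$ be an infinite $Z$-computable forest, and let $A:\Sub_1(S)\to2$ be arbitrary. Then $S$ has an infinite subforest $G$ such that $A$ is constant on $\Sub_1(G)$ and $\Hyp(Z\oplus G)$ is large.
\end{theorem}

For the rest of the section, fix these objects and a $Z$-dominated Scott ideal $\Mc$. Once a finite part of $G$ has been built, it must be continued in several cones of each $S_i$ at once. The next definition describes such situations.

\begin{definition}\
\begin{enumerate}
\item A \emph{reservoir} is an infinite forest $R=(R_j)_{j\in J}$ in $\Mc$, with a partition of $J$ into nonempty sets $J_0,\ldots,J_{d-1}$, such that for $j\in J_i$ the tree $R_j$ is contained in $S_i$ and has the same ambient tree. We say that $j\in J_i$ has \emph{sort} $i$.
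\item A \emph{refinement} of $R$ is an infinite subforest of $R$ in $\Mc$.
\item For reservoirs $Q=(Q_j)_{j\in J'}$ and $R$, we write $Q\leq_\pi R$ if $\pi:J'\to J$ preserves sorts and $Q_j\subseteq R_{\pi(j)}$ for all $j\in J'$. We write $Q\leq R$ if this holds for some $\pi$.
\item A \emph{pattern} on $R$ is a function $\chi:\prod_{i<d}J_i\to2$. If $Q\leq_\pi R$, then $\chi^\pi$ is the pattern $(j_i)_{i<d}\mapsto\chi((\pi(j_i))_{i<d})$ on $Q$. A color $e<2$ is identified with the constant pattern.
\item A subforest $E$ of $R$ \emph{follows} $\chi$ under a coloring $A':\Sub_1(S)\to2$ if $A'((\sigma_i)_{i<d})=\chi((j_i)_{i<d})$ whenever $j_i\in J_i$ and the nodes $\sigma_i\in E_{j_i}$ have equal length.
\end{enumerate}
\end{definition}

\noindent The map $\pi$ need not be injective or surjective. The forest $S$ is itself a reservoir, with $J_i=\{i\}$.

\begin{definition}
Let $R$ be a reservoir.
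\begin{enumerate}
\item A \emph{test} on $R$ is a set $U$, c.e.\ in a member of $\Mc$, of triples $(m,v,E)$, where $m,v\in\omega$ and $E$ is a finite subforest of $R$. We require that for every $m$ and every refinement $R'$ of $R$, there is some $(m,v,E)\in U$ such that $E$ is a subforest of $R'$.
\item Let $\chi$ be a pattern on $R$ and let $g:\omega\to\omega$. The pair $(R,\chi)$ is \emph{$g$-good} if, whenever $Q\leq_\pi R$ and $U$ is a test on $Q$, there is some $(m,v,E)\in U$ such that $v<g(m)$ and $E$ follows $\chi^\pi$ under $A$.
\end{enumerate}
\end{definition}

Goodness is hereditary: if $(R,\chi)$ is $g$-good and $Q\leq_\pi R$, then $(Q,\chi^\pi)$ is $g$-good.

We will twice argue by contradiction, assuming that counterexamples to some property occur densely. The following lemma arranges the counterexamples along auxiliary trees, so that every fan contains one. Call a class $\Dc$ of pairs $(Q,\pi)$ \emph{dense below} $R$ if for every refinement $R'$ of $R$ there is some $(Q,\pi)\in\Dc$ with $Q\leq_\pi R'$.

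\begin{lemma}\label{lem:unfold}
Let $R=(R_j)_{j\in J}$ be a reservoir. Suppose that finitely many classes dense below $R$ are assigned to each $h\in\omega$. Then there are a family of trees $I=(I_j)_{j\in J}$, finite sets $\Qc_h$, and reservoirs $R^n$ indexed by $I(n)$, where the nodes of $I_j$ have the sort of $j$, with the following property.

For every $(h,n)$-fan $B$ of $I$ and every class $\Dc$ assigned to $h$, there are $(Q,\pi)\in\Dc\cap\Qc_h$ and a map $s$ such that
\[
s(j)\in B_{\pi(j)}\quad\text{and}\quad R^n_{s(j)}\subseteq Q_j\qquad\text{for every index $j$ of $Q$.}
\]
\end{lemma}

\begin{proof}
We build $I$ level by level, starting with $R^0=R$. We ensure that $R^{h+1}_{u'}\subseteq R^h_u$ whenever $u'$ is an immediate successor of $u$.

Suppose $R^h$ is defined, and initialize $L$ to its level set. Go through the finitely many pairs $(x,\Dc)$, where $x\in\prod_jI_j(h)$ and $\Dc$ is assigned to $h$. For each pair, take a refinement $R'$ of $(R^h_{x_j})_{j\in J}$ with level set $L$. This is a refinement of $R$, so there is some $(Q,\pi)\in\Dc$ with $Q\leq_\pi R'$. Put $(Q,\pi)$ into $\Qc_h$. For each index $j$ of $Q$, create a new immediate successor of $x_{\pi(j)}$ and label it by $Q_j$. Then replace $L$ by the level set of $Q$, and go on to the next pair.

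Afterwards, give each $u\in I(h)$ one more immediate successor, labeled by $R^h_u$. Inside $\Mc$, cut each label down to a strong subtree whose level set is the final $L$. The resulting trees form $R^{h+1}$.

Given an $(h,n)$-fan $B$ with root $x$ and a class $\Dc$, let $(Q,\pi)$ be the pair chosen for $(x,\Dc)$. Let $s(j)$ be the member of $B_{\pi(j)}$ extending the successor created for $j$.
\end{proof}

In the situation of the lemma, if $R^*$ is a refinement of $R^n$, we write $R^*\circ s$ for $(R^*_{s(j)})_j$. This is a refinement of $Q$, and $R^*\circ s\leq_sR^*$. The trees $I_j$ need not belong to $\Mc$, since only finitely many of their levels will enter any computation.

\begin{lemma}\label{lem:good}
Let $g$ be $Z$-hyperimmune. Every reservoir $R$ has a refinement $R'$ and a pattern $\chi$ such that $(R',\chi)$ is $g$-good.
\end{lemma}

\begin{proof}
Suppose not. For each pattern $\chi$ on $R$, let $\Dc_\chi$ be the class of pairs $(Q,\pi)$ such that $Q\leq_\pi R$ and some test $U$ on $Q$ satisfies
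\begin{equation}\label{eq:bad}
\text{if $(m,v,E)\in U$ and $E$ follows $\chi^\pi$ under $A$, then $v\geq g(m)$.}
\end{equation}
By assumption, each $\Dc_\chi$ is dense below $R$. Apply Lemma \ref{lem:unfold}, assigning all these classes to every $h$. Let $n$ be given by Lemma \ref{lem:fan} for $I$, with one color for each pattern on $R$. For each $\chi$ and each $(Q,\pi)\in\Dc_\chi\cap\bigcup_{h<n}\Qc_h$, fix a test $U_{\chi,Q,\pi}$ satisfying \eqref{eq:bad}. There are finitely many of these tests.

Say that a coloring $A':\Sub_1(S)\to2$ \emph{accepts} $(m,v)$ if one of the tests $U_{\chi,Q,\pi}$ contains a triple $(m,v,E)$ such that $E$ follows $\chi^\pi$ under $A'$. We claim that for every $m$, each $A'\in\Mc$ accepts some $(m,v)$.

Every member of $\Sub_1(R^n)$ follows a unique pattern under $A'$. By Theorem \ref{thm:HL}, some refinement $R^*$ of $R^n$ follows a single pattern $\psi$ under $A'$. Color each $(u_j)_{j\in J}\in\prod_jI_j(n)$ by the pattern
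\[
(j_0,\ldots,j_{d-1})\mapsto\psi(u_{j_0},\ldots,u_{j_{d-1}})
\]
on $R$. By the choice of $n$, this coloring has a constant value $\chi$ on $\prod B$ for some $(h,n)$-fan $B$. Let $(Q,\pi)$ and $s$ be given by Lemma \ref{lem:unfold} for $B$ and $\Dc_\chi$. Then $R^*\circ s$ is a refinement of $Q$ that follows $\chi^\pi$ under $A'$. The claim follows because $U_{\chi,Q,\pi}$ is a test.

For each $m$, the colorings that accept no pair $(m,v)$ form a $\Pi^0_1$ class relative to a fixed member of $\Mc$, uniformly in $m$. This class has no member in $\Mc$, so it is empty. By effective compactness, there is a function $\beta\in\Mc$ such that, for every $m$, every coloring accepts some $(m,v)$ with $v\leq\beta(m)$. Choose $m$ with $\beta(m)<g(m)$. Then $A$ accepts some $(m,v)$ with $v<g(m)$, contrary to \eqref{eq:bad}.
\end{proof}

The pattern supplied by Lemma \ref{lem:good} depends on $g$ and need not be constant. The fan property lets us obtain one constant pattern for many functions at once. For a reservoir $R$ and $e<2$, let
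\[
\Good(R,e)=\{c\in C:(R,e)\text{ is $g_c$-good}\}.
\]

\begin{lemma}\label{lem:color}
There are a refinement $S'$ of $S$, a color $e<2$, and $K'\in\omega$ such that, for every reservoir $Q\leq S'$ and every $t$, there is a refinement $Q'$ of $Q$ for which $\Good(Q',e)$ is $(t,K')$-large.
\end{lemma}

\begin{proof}
Suppose not. Let $\Dc_{h,e}$ be the class of pairs $(Q,\pi)$ with $Q\leq_\pi S$ such that, for some $t$, there is no refinement $Q'$ of $Q$ for which $\Good(Q',e)$ is $(t,h)$-large. By assumption, these classes are dense below $S$. Apply Lemma \ref{lem:unfold} to $S$, assigning $\Dc_{h,0}$ and $\Dc_{h,1}$ to $h$. Since $\Qc_h$ is finite, a single number $t_h$ serves as a witness $t$ for all members of $\Dc_{h,e}\cap\Qc_h$ and both colors $e$.

Let $K$ witness that $\Hyp(Z)$ is large. Let $n$ and $t$ be given by the $d$-fan property for $K$, $I$, and $(t_h)$, and choose a finite $(t,K)$-large set $Y\subseteq\Hyp(Z)$. Applying Lemma \ref{lem:good} once for each $c\in Y$, we obtain a refinement $R^*$ of $R^n$ and patterns $F_c:\prod_iI_i(n)\to2$ such that $(R^*,F_c)$ is $g_c$-good for all $c\in Y$.

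By the fan property, there are an $(h,n)$-fan $B$ and a color $e$ such that the set $Y'$ of those $c\in Y$ for which $F_c$ has constant value $e$ on $\prod B$ is $(t_h,h)$-large. Let $(Q,\pi)$ and $s$ be given by Lemma \ref{lem:unfold} for $B$ and $\Dc_{h,e}$. For $c\in Y'$, the pattern $F_c^s$ is constant with value $e$. By heredity, $Y'\subseteq\Good(R^*\circ s,e)$. As $R^*\circ s$ is a refinement of $Q$, this contradicts the choice of $t_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Fix $S'$, $e$, and $K'$ as in Lemma \ref{lem:color}. We force with the pairs $(k,X)$ such that $X$ is a refinement of $S'$ and $A$ has constant value $e$ on $\Sub_1(X\uh k)$. Then $X^{[k]}$ is a reservoir and $X^{[k]}\leq S'$. If $(k',X')$ extends $(k,X)$, then $X'^{[k']}\leq X^{[k]}$, so the set $\Good(X^{[k]},e)$ can only grow under extension. We need three density facts.

First, for every $t$, each condition $(k,X)$ has an extension for which this set is $(t,K')$-large. To see this, apply Lemma \ref{lem:color} to $Q=X^{[k]}$ and pass to $(k,(X\uh k)*Q')$.

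Second, $k$ can be increased. By the first fact, we may assume that $\Good(X^{[k]},e)$ is nonempty. The set of all triples $(m,0,E)$ is a test on $X^{[k]}$, so some finite subforest $E$ of $X^{[k]}$ follows $e$ under $A$. For any such $E$, there is an extension $(k',X')$ with $X'\uh k'=(X\uh k)*E$.

Third, let $c\in\Good(X^{[k]},e)$ and let $\Phi$ be a Turing functional. We find an extension forcing that $\Phi^{Z\oplus G}$ is partial or that $\Phi^{Z\oplus G}(m)<g_c(m)$ for some $m$. Let $U$ be the set of triples $(m,v,E)$ such that $E$ is a finite subforest of $X^{[k]}$ and
\[
\Phi^{Z\oplus((X\uh k)*E)}(m){\downarrow}=v .
\]

\emph{Case 1}. $U$ is a test. By goodness, there is some $(m,v,E)\in U$ such that $v<g_c(m)$ and $E$ follows $e$ under $A$. Extend by $E$ as above.

\emph{Case 2}. $U$ is not a test. Then there are $m$ and a refinement $R$ of $X^{[k]}$ such that no finite subforest of $R$ occurs in a triple of $U$ with first entry $m$. The extension $(k,(X\uh k)*R)$ forces $\Phi^{Z\oplus G}(m)$ to diverge.

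Let $G$ be given by a sufficiently generic descending sequence of conditions $(k_s,X_s)$. Then $A$ is constant on $\Sub_1(G)$. By the third fact, $\Hyp(Z\oplus G)$ contains every set $\Good(X_s^{[k_s]},e)$. By the first, it is therefore $(t,K')$-large for every $t$.
\end{proof}

\section{Milliken's theorem for height 2 and preservation}\label{S:MTT}

This section proves the result on which both separations rest.

\begin{theorem}\label{thm:preserve}
$\MTT^2[d]$ preserves every scale with the $d$-fan property.
\end{theorem}

To apply Theorem \ref{thm:strong}, we must first make the coloring stable.

\begin{definition}
A coloring $f$ of $\Sub_2(T)$ is \emph{stable over} an infinite subforest $G$ of $T$ if, for each $\sigma\in\Sub_1(G)$, it takes the same value on all but finitely many members of $\Sub_2(G)$ with root $\sigma$.
\end{definition}

The next theorem says that this costs no hyperimmunity. Its analogues for cone avoidance are in \cite[Section 4]{DP} and \cite[Chapter 4]{ACDMP}. As there, the key is a finitary lemma that bounds the levels in advance, so that compactness applies.

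\begin{theorem}\label{thm:stable}
Let $T$ be an infinite $Z$-computable forest, let $f:\Sub_2(T)\to2$ be $Z$-computable, and fix countably many $Z$-hyperimmune functions. Then $f$ is stable over some infinite subforest $G$ such that all these functions are $(Z\oplus G)$-hyperimmune.
\end{theorem}

\begin{proof}
Let $\Mc$ be a $Z$-dominated Scott ideal. We force with the pairs $(k,X)$, where $X\in\Mc$ is an infinite subforest of $T$ with the following property: for each $\sigma\in\Sub_1(X\uh k)$, the coloring $f$ is constant on the members of $\Sub_2(X)$ with root $\sigma$ whose top is outside $X\uh k$. The pair $(0,T)$ is a condition.

Fix a condition $(k,X)$. We define a sequence $a_0<a_1<\cdots$ in $\Mc$, starting with $a_0=k$. Given $a_s$, let $P_s$ be the finite set of members of $\Sub_2(X)$ with top in $X(a_s)$. Put $a_{s+1}=a_s+n$, where $n$ is given by Lemma \ref{lem:fan} for $X^{[a_s]}$ and $2^{|P_s|}$ colors. Call a subforest $E$ of $X^{[k]}$ \emph{spaced} if each level $E(s)$ is contained in $X(a)$ for some $a\in[a_s,a_{s+1})$.

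\begin{lemma}\label{lem:spaced}
For every $N\geq1$, there are a spaced subforest $E$ of height $N$ and an extension $(k+N,X')$ of $(k,X)$ such that $X'\uh(k+N)=(X\uh k)*E$.
\end{lemma}

\begin{proof}
For $p\in P_s$ and $y=(y_u)_{u\in X(a_s)}\in\Sub_1(X^{[a_s]})$, let $p[y]\in\Sub_2(X)$ be the result of replacing each top node $u$ of $p$ by $y_u$. We define functions $\varphi_s:P_s\to2$ for $s\leq N$, by downward induction.

Color each $y\in\Sub_1(X^{[a_N]})$ by the function $p\mapsto f(p[y])$ on $P_N$. By Theorem \ref{thm:HL}, this coloring has a constant value $\varphi_N$ on $\Sub_1(R)$ for some infinite subforest $R\in\Mc$ of $X^{[a_N]}$.

Given $\varphi_{s+1}$, consider the tuples $y\in\Sub_1(X^{[a_s]})$ whose entries lie in $X(a_{s+1})$. Color each of them by the function $p\mapsto\varphi_{s+1}(p[y])$ on $P_s$. By the choice of $a_{s+1}$, this coloring has a constant value $\varphi_s$ on the product of some fan $(B_u)_{u\in X(a_s)}$. Let $(x_u)_{u\in X(a_s)}$ be the root of this fan.

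Now put $V_0=X(a_0)$ and $V_{s+1}=\bigcup_{u\in V_s}B_u$. Let $E$ be the spaced subforest with $E(s)=\{x_u:u\in V_s\}$ for $s<N$. Let $X'$ consist of $(X\uh k)*E$ together with the trees $R_u$ for $u\in V_N$. Then $X'$ is an infinite subforest of $X$ in $\Mc$.

It remains to check that $(k+N,X')$ is a condition. For roots in $X\uh k$, the requirement is inherited from $(k,X)$. So let $p\in\Sub_2(X')$ have its root in $E(s)$ and its top above $E$. For $s<r\leq N$, let $p_r\in P_r$ be obtained by cutting the top nodes of $p$ back to $X(a_r)$. The top of $p_r$ lies in $V_r$, and by construction
\[
f(p)=\varphi_N(p_N)=\varphi_{N-1}(p_{N-1})=\cdots=\varphi_{s+1}(p_{s+1}).
\]
The top of $p_{s+1}$ is the union of the sets $B_u$ for which $x_u$ is in the root of $p$. Hence $f(p)$ depends only on the root of $p$.
\end{proof}

\begin{lemma}\label{lem:stableforce}
Let $g$ be $Z$-hyperimmune and let $\Phi$ be a Turing functional. Some extension of $(k,X)$ forces that $\Phi^{Z\oplus G}$ is partial or that $\Phi^{Z\oplus G}(m)<g(m)$ for some $m$.
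\end{lemma}

\begin{proof}
Let $\mathcal{C}_m$ be the class of infinite spaced subforests $R$ of $X^{[k]}$ such that $\Phi^{Z\oplus((X\uh k)*E')}(m)$ diverges for every finite subforest $E'$ of $R$. Relative to $X\oplus Z$, this is a computably bounded $\Pi^0_1$ class, uniformly in $m$.

\emph{Case 1}. Some $\mathcal{C}_m$ is nonempty. Then it has a member $R\in\Mc$, and the extension $(k,(X\uh k)*R)$ forces $\Phi^{Z\oplus G}(m)$ to diverge.

\emph{Case 2}. Every $\mathcal{C}_m$ is empty. Each finite spaced subforest extends to an infinite one. So, by effective compactness, there are functions $N,\beta\in\Mc$ such that every spaced $E$ of height $N(m)$ has a subforest $E'$ with
\[
\Phi^{Z\oplus((X\uh k)*E')}(m){\downarrow}\leq\beta(m).
\]
Choose $m$ with $\beta(m)<g(m)$. Take $E$ and $X'$ from Lemma \ref{lem:spaced} for $N(m)$, and let $E'$ be as above. Extend $(X\uh k)*E'$ to an infinite subforest $X''\in\Mc$ of $X'$ whose other levels lie above $E$. Let $k''$ be the height of $(X\uh k)*E'$. Since $(k+N(m),X')$ is a condition, so is $(k'',X'')$. It is the required extension of $(k,X)$.
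\end{proof}

Let $G$ be given by a sufficiently generic descending sequence of conditions. It is infinite by Lemma \ref{lem:spaced}, and the definition of a condition makes $f$ stable over it. Lemma \ref{lem:stableforce} keeps the given functions hyperimmune, and Theorem \ref{thm:stable} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:preserve}]
Suppose $\Hyp(Z)$ is large, and let $(T,f)$ be a $Z$-computable instance of $\MTT^2[d]$. By Theorem \ref{thm:stable}, $f$ is stable over some $G_0$ with $\Hyp(Z\oplus G_0)=\Hyp(Z)$. For $\sigma\in\Sub_1(G_0)$, let $A(\sigma)$ be the eventual value of $f$ on the members of $\Sub_2(G_0)$ with root $\sigma$. By Theorem \ref{thm:strong}, there is an infinite subforest $G_1$ of $G_0$ such that $A$ has a constant value $e$ on $\Sub_1(G_1)$ and $\Hyp(Z\oplus G_0\oplus G_1)$ is large.

Suppose $F$ is a finite subforest of $G_1$ and $f$ has constant value $e$ on $\Sub_2(F)$. By stability, the same is true of every extension of $F$ in $G_1$ by one sufficiently high level. Searching for such extensions repeatedly, $Z\oplus G_1$ computes a solution to $(T,f)$.
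\end{proof}

\section{Colorings of grids and the hierarchy}\label{S:grids}

Fix $d\geq1$. We prove Main Theorem A in the following stronger form.

\begin{theorem}\label{thm:hierarchy}
Let $T$ consist of $d+1$ copies of $2^{<\omega}$. There are an $\omega$-model $\Nc$ of $\WKL+\MTT^2[d]$ and a computable coloring $f:\Sub_2(T)\to\omega$, stable over $T$, such that $f$ takes every value on $\Sub_2(S)$ for every infinite subforest $S\in\Nc$ of $T$.
\end{theorem}

\noindent In particular, $\min(f,1)$ is an instance of $\MTT^2[d+1]$ with no solution in $\Nc$. To prove the theorem, we need a scale that tells $d$ from $d+1$.

\begin{definition}
Let $\Omega$ be a set.
\begin{enumerate}
\item A subset of $\Omega^{d+1}$ is a \emph{sheet} if, for some $j\leq d$, no two of its points differ only in coordinate $j$.
\item A subset of $\Omega^{d+1}$ is \emph{$K$-thin} if it is a union of at most $K$ sheets.
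\item A family $\Pc$ of functions $\Omega^{d+1}\to2$ is \emph{$(t,K)$-rich} if there is a $K$-thin set $D$ such that every $2$-coloring of at most $t$ points of $\Omega^{d+1}\setminus D$ extends to a member of $\Pc$.
\end{enumerate}
\end{definition}

\noindent A $K$-thin set meets a product of $d+1$ sets of size $s$ in at most $Ks^d$ points. The next theorem is the combinatorial core of the paper.

\begin{theorem}\label{thm:rich}
Fix $K$, a $d$-tuple of trees $I$, and a sequence $(t_h)_{h\in\omega}$. There is an $n$ with the following property. Let $\Omega$ be finite, let $\Pc$ be an $(n,K)$-rich family of functions $\Omega^{d+1}\to2$, and let $F_c:\prod_{i<d}I_i(n)\to2$ be given for each $c\in\Pc$. Then there are $h<n$, an $(h,n)$-fan $B$ of $I$, and $e<2$ such that
\[
\{c\in\Pc:F_c\text{ has constant value $e$ on }\textstyle\prod B\}
\]
is $(t_h,h)$-rich.
\end{theorem}

The proof uses two classical results. A function $w$ on a set of $d$-tuples is \emph{canonical} if there is a set $a\subseteq d$ such that $w(\alpha)=w(\alpha')$ exactly when $\alpha\uh a=\alpha'\uh a$.
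\begin{itemize}
\item The \emph{canonical Ramsey theorem} \cite{ER50}: every function on the increasing $d$-tuples of integers is canonical on the increasing $d$-tuples from some infinite set.
\item The \emph{box theorem} \cite{Erdos}: for all $b$ and $\delta>0$, if $m$ is large enough, then every subset of density at least $\delta$ of a product of $d$ sets of size $m$ contains a product of $d$ sets of size $b$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:rich}]
Suppose that for each $n$ there is a counterexample $\Omega_n$, $\Pc_n$, $(F^n_c)_{c\in\Pc_n}$. Let the $K$-thin set $D_n$ witness that $\Pc_n$ is $(n,K)$-rich. These finite objects remain counterexamples in every forcing extension of the set-theoretic universe. We will derive a consequence that holds in every such extension, and then find an extension in which it fails.

Let $W$ be the set of tuples $z=(z_i)_{i<d}$, where $z_i$ is an infinite branch of $I_i$. A \emph{labeling} assigns to each $z\in W$ a color $e_z<2$ and a finite partial function $r_z$ from $(d+1)$-tuples of ordinals to $2$. An \emph{$(h,\omega)$-fan} is a family $B=(B_i)_{i<d}$ such that, for some nodes $x_i\in I_i(h)$, the set $B_i$ consists of one branch through each immediate successor of $x_i$. Such a fan is \emph{coherent} for a labeling if $h\geq K$, the color $e_z$ is the same for all $z\in\prod B$, and $\bigcup_{z\in\prod B}r_z$ is a function with $(h-K)$-thin domain.

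\begin{lemma}\label{lem:label}
In every forcing extension, there is a labeling with no coherent fan.
\end{lemma}

\begin{proof}
Work in the extension, and fix a nonprincipal ultrafilter $\Uc$ on $\omega$. Let $\Omega$, $\Pc$, and $D$ be the ultraproducts of the $\Omega_n$, $\Pc_n$, and $D_n$. Identify $\Omega$ with an ordinal, and put $V=\Omega^{d+1}\setminus D$. Each $c\in\Pc$, represented by a sequence $(c_n)$, induces a function $c:\Omega^{d+1}\to2$. It also induces a function $F_c:W\to2$, namely
\[
F_c(z)=\lim_{n\to\Uc}F^n_{c_n}(z_0\uh n,\ldots,z_{d-1}\uh n).
\]

Let $\Xc$ be the closure of $\{(c\uh V,F_c):c\in\Pc\}$ in the compact space $2^V\times2^W$. By \L o\'s's theorem, every finite partial function from $V$ to $2$ extends to some $c\in\Pc$. The projection of $\Xc$ to $2^V$ is therefore dense and compact, so it is all of $2^V$. By compactness, the intersection of a chain of closed sets projecting onto $2^V$ also projects onto $2^V$. So Zorn's lemma gives a minimal closed set $\Xc_0\subseteq\Xc$ that projects onto $2^V$.

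For each $z\in W$, choose $e_z$ so that $F(z)=e_z$ for some $(\gamma,F)\in\Xc_0$. Then $\{(\gamma,F)\in\Xc_0:F(z)\neq e_z\}$ is a proper closed subset of $\Xc_0$. By minimality, its projection misses a basic open subset of $2^V$. In other words, there is a finite partial function $r_z$ from $V$ to $2$ such that
\begin{equation}\label{eq:decide}
\text{if $(\gamma,F)\in\Xc_0$ and $\gamma\supseteq r_z$, then $F(z)=e_z$.}
\end{equation}
This defines the labeling.

Suppose that $B$ is a coherent $(h,\omega)$-fan, with color $e$, and let $r=\bigcup_{z\in\prod B}r_z$. Let $r'$ be any finite partial function from $V\setminus\dom r$ to $2$. Some $(\gamma,F)\in\Xc_0$ satisfies $\gamma\supseteq r\cup r'$, and by \eqref{eq:decide} this $F$ has constant value $e$ on the finite set $\prod B$. By the definition of $\Xc$, there is some $c\in\Pc$ extending $r'$ such that $F_c$ has constant value $e$ on $\prod B$.

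For $n>h$, let $B^n$ be the $(h,n)$-fan obtained by cutting the branches in $B$ to length $n$. Let $\Pc'_n$ be the set of $c\in\Pc_n$ such that $F^n_c$ has constant value $e$ on $\prod B^n$. Fix representing sequences for the finitely many elements of $\Omega$ that occur as coordinates in $\dom r$, and let $D'_n\subseteq\Omega_n^{d+1}$ be the resulting $n$th component of $\dom r$. For $\Uc$-almost all $n$, distinct coordinates have distinct $n$th components, so $D'_n$ is $(h-K)$-thin.

By the conclusion about $r'$ and \L o\'s's theorem, for $\Uc$-almost all $n$, every $2$-coloring of at most $t_h$ points outside $D_n\cup D'_n$ extends to a member of $\Pc'_n$. For such an $n$, the family $\Pc'_n$ is $(t_h,h)$-rich. This contradicts the choice of the $n$th counterexample.
\end{proof}

Put $\kappa_0=\omega_1$ and $\kappa_{i+1}=(2^{\kappa_i})^+$. Every coloring of $\prod_{i<d}\kappa_i$ with countably many colors is constant on a product of infinite sets. This follows by induction on $d$, since infinitely many values of the last coordinate induce the same coloring of the other coordinates.

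Let $\mathbb{P}$ be the set of finite partial functions $p$ on $\bigcup_{i<d}(\{i\}\times\kappa_i)$ with $p(i,\xi)\in I_i$. A condition is strengthened by enlarging its domain and extending its values. This forcing adds a branch $\dot z_{i,\xi}$ of $I_i$ for each $\xi<\kappa_i$. By Lemma \ref{lem:label}, we may fix a name that is forced to be a labeling with no coherent fan. The following lemma therefore finishes the proof.

\begin{lemma}\label{lem:coherent}
Some condition in $\mathbb{P}$ forces that this labeling has a coherent fan.
\end{lemma}

\begin{proof}
For each $\alpha\in\prod_i\kappa_i$, choose a condition $p_\alpha$ that is defined at every $(i,\alpha_i)$ and decides the label of $(\dot z_{i,\alpha_i})_{i<d}$. Say it decides this label to be $(e_\alpha,r_\alpha)$. The data
\[
e_\alpha,\qquad(p_\alpha(i,\alpha_i))_{i<d},\qquad|\dom p_\alpha|,\qquad\ran p_\alpha,\qquad|\dom r_\alpha|
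\]
range over a countable set. So they have constant values $e$, $(y_i)_{i<d}$, $M$, $\Gamma$, and $N$ on a product $\prod_iH_i$ of countably infinite sets. Fix $h\geq K+N$ that is at least the length of every $y_i$. Choose $x_i\in I_i(h)$ extending $y_i$, and let $b$ bound the number of immediate successors of each $x_i$.

For $\alpha\in\prod_iH_i$, list $\dom r_\alpha$ as $w^0(\alpha),\ldots,w^{N-1}(\alpha)$, and write $w^l_j(\alpha)$ for the $j$th coordinate of $w^l(\alpha)$. Identify each $H_i$ with $\omega$, and apply the canonical Ramsey theorem to the $N(d+1)$ functions $w^l_j$ in turn. Take $d$ consecutive blocks of size $m$ from the resulting infinite set. For any $m$, this gives sets $H'_i\subseteq H_i$ of size $m$ such that every $w^l_j$ is canonical on $\prod_iH'_i$.

We claim that the image of $\prod_iH'_i$ under each $w^l$ is a sheet. Let $a_0,\ldots,a_d\subseteq d$ witness that $w^l_0,\ldots,w^l_d$ are canonical. These $d+1$ subsets of a set of size $d$ cannot each have an element belonging to none of the others. So some $a_j$ is contained in the union of the others. If $w^l(\alpha)$ and $w^l(\alpha')$ agree outside coordinate $j$, then $\alpha$ and $\alpha'$ agree on that union, and hence $w^l_j(\alpha)=w^l_j(\alpha')$. This proves the claim. It follows that the union of the sets $\dom r_\alpha$, for $\alpha\in\prod_iH'_i$, is $N$-thin.

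Next we arrange compatibility. Independently and uniformly at random, assign a value in $\Gamma$ to each point in the domain of some $p_\alpha$, and a value in $2$ to each point in the domain of some $r_\alpha$, where $\alpha\in\prod_iH'_i$. For a given $\alpha$, the assignment extends both $p_\alpha$ and $r_\alpha$ with probability $\delta=|\Gamma|^{-M}2^{-N}$. So some assignment does this for a set of $\alpha$ of density at least $\delta$. Since $\delta$ does not depend on $m$, we may take $m$ large enough for the box theorem. We obtain sets $H''_i\subseteq H'_i$ of size $b$ such that the $p_\alpha$ with $\alpha\in\prod_iH''_i$ agree on their common domains, and so do the $r_\alpha$.

Shrink each $H''_i$ so that it is in bijection with the set of immediate successors of $x_i$. The union of the $p_\alpha$, for $\alpha\in\prod_iH''_i$, is a condition whose value at $(i,\xi)$ is $y_i$ for every $\xi\in H''_i$. Strengthen it by replacing this value with the immediate successor of $x_i$ corresponding to $\xi$. The resulting condition forces that the sets $\{\dot z_{i,\xi}:\xi\in H''_i\}$ form an $(h,\omega)$-fan. This fan is coherent, since $N\leq h-K$.
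\end{proof}

Lemmas \ref{lem:label} and \ref{lem:coherent} contradict each other, and Theorem \ref{thm:rich} follows.
\end{proof}

We can now define the scale. Here $2^k$ denotes the set of binary strings of length $k$.

\begin{definition}
Let $C$ be the set of all functions $c:(2^k)^{d+1}\to2$, for $k\in\omega$, and call $k$ the \emph{resolution} of $c$. In the \emph{grid scale}, a set $Y\subseteq C$ is $(t,K)$-large if, for some $k\geq t$, the members of $Y$ of resolution $k$ form a $(t,K)$-rich family.
\end{definition}

\noindent This is a scale, since $C$ is $(t,0)$-large for every $t$.

\begin{corollary}\label{cor:grid}
The grid scale has the $d$-fan property.
\end{corollary}

\begin{proof}
Take $n$ from Theorem \ref{thm:rich}, and let $t=\max(n,t_0,\ldots,t_{n-1})$.
\end{proof}

It remains to see that a large set of colorings cannot be controlled on a product of $d+1$ infinite sets. For a tuple $z=(z_0,\ldots,z_d)$ of binary sequences of length at least $k$, put
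\[
w^k_r(z)=((1^r0z_0)\uh k,\ z_1\uh k,\ \ldots,\ z_d\uh k).
\]
If $c$ has resolution $k$, let $\val(c,z)$ be the least $r<k$ with $c(w^k_r(z))=1$, or $0$ if there is none. This number depends only on the first $k$ bits of each $z_i$.

\begin{lemma}\label{lem:values}
Let $Y$ be large in the grid scale, and let $P_0,\ldots,P_d\subseteq2^\omega$ be infinite. For every $r$, there are $c\in Y$ and $z\in\prod_iP_i$ with $\val(c,z)=r$.
\end{lemma}

\begin{proof}
Let $K$ witness that $Y$ is large, and put $s=(r+1)K+1$. Choose sets $P'_i\subseteq P_i$ of size $s$. Choose $t>r$ so that the members of each $P'_i$ are distinguished by their first $t-r-1$ bits. Let $k\geq t$ and the $K$-thin set $D$ witness that $Y$ is $(t,K)$-large.

For each $r'\leq r$, the map $w^k_{r'}$ sends $\prod_iP'_i$ bijectively onto a product of $d+1$ sets of size $s$. So at most $(r+1)Ks^d<s^{d+1}$ tuples are sent into $D$ by one of these maps. Let $z$ be a tuple that is not. The points $w^k_0(z),\ldots,w^k_r(z)$ are distinct, so some $c\in Y$ of resolution $k$ is $1$ at the last of them and $0$ at the others.
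\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hierarchy}]
By Theorem \ref{thm:preserve} and Corollary \ref{cor:grid}, $\MTT^2[d]$ preserves the grid scale. Let $\tau$ and $\Nc$ be given by Lemma \ref{lem:model}, and let $(\tau_s)$ be a computable approximation to $\tau$. Suppose $p\in\Sub_2(T)$ has root $\sigma$ and level set $\{\ell<s\}$. Put $f(p)=\val(\tau_s(\ell),\sigma)$ if the resolution of $\tau_s(\ell)$ is at most $\ell$, and $f(p)=0$ otherwise. Then $f$ is computable and stable over $T$.

Let $S\in\Nc$ be an infinite subforest of $T$ with level set $L$, and fix $r$. Let $P_i$ be the infinite set of sequences $z_i\in2^\omega$ such that $z_i\uh\ell\in S_i$ for all $\ell\in L$. By Lemma \ref{lem:values}, there are $c\in\Hit(S)$ and $z\in\prod_iP_i$ with $\val(c,z)=r$. Since $c\in\Hit(S)$, there is some $\ell\in L$ above the resolution of $c$ with $\tau(\ell)=c$. Then $f(p)=r$ for every $p\in\Sub_2(S)$ with root $(z_i\uh\ell)_{i\leq d}$ and a sufficiently high top.
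\end{proof}

Main Theorem A now follows from Theorem \ref{thm:hierarchy}, Proposition \ref{prop:easy}, and the results of \cite{PateyTT,ACDMP} quoted in Section \ref{S:intro}. Since $\ACA$ proves $\MTT^2[2]$, the case $d=1$ also gives another proof that $\TT^2_2$ does not imply $\ACA$.

The same case has a consequence for big Ramsey degrees. By Devlin's theorem for pairs (see \cite[Chapter 5]{ACDMP}), every finite coloring of $[\Qb]^2$ takes at most two values on some set of order type $\eta$. Milliken's theorem for height $2$ and one tree does not prove this with any finite bound in place of two.

\begin{corollary}
There are an $\omega$-model $\Nc$ of $\WKL+\MTT^2[1]$, and hence of $\TT^2_2$, and a computable $f:[\Qb]^2\to\omega$ that takes every value on $[H]^2$ for every $H\in\Nc$ of order type $\eta$.
\end{corollary}

\begin{proof}
Take $\Nc$ and $\tau$ as above, for $d=1$. Replace $\Qb$ by the computably isomorphic order $\Qb\cap(0,1)$, listed computably and without repetition as $q_0,q_1,\ldots$. Identify each $q_n$ with its binary expansion, choosing the one that ends in zeros if there are two. For $n<s$, put $f(q_n,q_s)=\val(\tau_s(n),(q_n,q_s))$.

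Let $H\in\Nc$ have order type $\eta$, and let $P$ be the set of its accumulation points in $2^\omega$. There are infinitely many disjoint closed intervals that each contain infinitely many members of $H$, so $P$ is infinite. Given $r$, Lemma \ref{lem:values} yields $c\in\Hit(H)$, of resolution $k$ say, and $z_0,z_1\in P$ with $\val(c,(z_0,z_1))=r$. The set of $n$ such that $q_n\in H$ and $q_n\uh k=z_0\uh k$ is infinite and $H$-computable, so it contains some $n$ with $\tau(n)=c$. Then $f(q_n,q_s)=r$ for every sufficiently large $s$ such that $q_s\in H$ and $q_s\uh k=z_1\uh k$.
\end{proof}

\section{The Erd\H{o}s--Rado theorem and Milliken's theorem}\label{S:ER}

For Main Theorem B, we need one scale that has the fan property in every dimension. The simplest scale suffices.

\begin{definition}
In the \emph{counting scale} on $\omega$, a set is $(t,K)$-large if it has more than $t$ elements.
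\end{definition}

\noindent The large sets of this scale are the infinite sets.

\begin{lemma}\label{lem:counting}
The counting scale has the $d$-fan property for every $d$.
\end{lemma}

\begin{proof}
Given $I$ and $(t_h)$, let $n$ be given by Lemma \ref{lem:fan} for two colors. Let $N$ be the number of triples $(h,B,e)$ such that $h<n$, $B$ is an $(h,n)$-fan of $I$, and $e<2$. Put $t=N\cdot\max_{h<n}t_h$. Each coloring $F_c$ has constant value $e$ on $\prod B$ for one of these triples. If $|Y|>t$, then some triple $(h,B,e)$ serves more than $t_h$ members of $Y$.
\end{proof}

On the other hand, $\ER^2_2$ finds, for any $\Delta^0_2$ function $\omega\to\omega$, an infinite set on which the function is bounded or tends to infinity. This is the source of the separation.

\begin{proof}[Proof of Main Theorem B]
By Theorem \ref{thm:preserve} and Lemma \ref{lem:counting}, every $\MTT^2[d]$ preserves the counting scale. Lemma \ref{lem:model} gives an $\omega$-model $\Nc$ of $\WKL+\PMTT^2$ and a $\Delta^0_2$ function $\tau:\omega\to\omega$ such that
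\begin{equation}\label{eq:many}
\text{on each infinite $L\in\Nc$, infinitely many values of $\tau$ occur infinitely often.}
\end{equation}
Let $(\tau_s)$ be a computable approximation to $\tau$. We may replace $\Qb$ by $\Qb\cap(0,1)$, listed computably and without repetition as $q_0,q_1,\ldots$. For $n<s$, define
\[
f(q_n,q_s)=\begin{cases}1&\text{if }|q_n-q_s|<2^{-\tau_s(n)},\\0&\text{otherwise.}\end{cases}
\]
Suppose that $H\in\Nc$ is a solution to this computable instance of $\ER^2_2$, and let $L=\{n:q_n\in H\}$.

\emph{Case 1}. $H$ is infinite and homogeneous of color $0$. By \eqref{eq:many}, there is a $c$ such that $L\cap\tau^{-1}(c)$ is infinite. For infinitely many $n$ in this set, the points $q_n$ lie in a single interval of length less than $2^{-c}$. Fix one such $n$, and then another, $s>n$, so large that $\tau_s(n)=c$. Then $f(q_n,q_s)=1$, a contradiction.

\emph{Case 2}. $H$ has order type $\eta$ and is homogeneous of color $1$. Fix $a<b$ in $H$. By \eqref{eq:many}, there is an $n\in L$ with $2^{-\tau(n)}\leq(b-a)/2$. The set $H$ has infinitely many members below $a$ and infinitely many above $b$, so infinitely many $s\in L$ satisfy $|q_n-q_s|\geq(b-a)/2$. For a sufficiently large such $s$ we get $f(q_n,q_s)=0$, a contradiction.

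Hence $\ER^2_2$ fails in $\Nc$. By Proposition \ref{prop:easy}, $\TT^2_2$ holds in $\Nc$.
\end{proof}

The coloring above is not stable, and it cannot be replaced by a stable one: $\TT^2_2$ implies the restriction of $\ER^2_2$ to stable colorings \cite[Section 5]{DP}.

\section{Questions}

Main Theorem B leaves open the other half of the question from \cite{FP,DP}.

\begin{question}
Is $\TT^2_2$ provable in $\RCA+\ER^2_2$?
\end{question}

\noindent A negative answer would make the two theorems incomparable. Since $\ER^2_2$ does not even preserve the counting scale, it would seem to need an invariant of a different kind.

One inequality in Main Theorem A is not known to be strict.

\begin{question}
Is $\MTT^2[1]$ provable in $\RCA+\TT^2_2$, or true in all its $\omega$-models?
\end{question}

In the Carlson--Simpson lemma, the size of the alphabet plays a role similar to that of the number of trees.

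\begin{question}
Does the Carlson--Simpson lemma for $1$-variable words give an infinite hierarchy as the alphabet grows?
\end{question}

Finally, Theorem \ref{thm:rich} concerns finite objects, but our proof passes through uncountable cardinals and gives no bound on $n$.

\begin{question}
Does Theorem \ref{thm:rich} have an elementary proof, with a bound that is primitive recursive in its parameters?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACDMP}
Paul-Elliot Angl\`es d'Auriac, Peter~A. Cholak, Damir~D. Dzhafarov, Beno\^it Monin, and Ludovic Patey.
Milliken's tree theorem and its applications: a computability-theoretic perspective.
{\em Mem. Amer. Math. Soc.}, 293, 2024. arXiv:2007.09739.

\bibitem{CGH}
David Chodounsk\'y, Osvaldo Guzm\'an, and Michael Hru\v{s}\'ak.
HL ideals and Sacks indestructible ultrafilters.
arXiv:2110.07945.

\bibitem{CJS}
Peter~A. Cholak, Carl~G. Jockusch, and Theodore~A. Slaman.
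On the strength of Ramsey's theorem for pairs.
{\em J. Symbolic Logic}, 66(1):1--55, 2001.

\bibitem{CLLY}
Chi~Tat Chong, Wei Li, Lu Liu, and Yue Yang.
The strength of Ramsey's theorem for pairs over trees: I. Weak K\"onig's lemma.
arXiv:1912.09049.

\bibitem{CHM}
Jennifer Chubb, Jeffry~L. Hirst, and Timothy~H. McNicholl.
Reverse mathematics, computability, and partitions of trees.
{\em J. Symbolic Logic}, 74(1):201--215, 2009.

\bibitem{Dobrinen}
Natasha Dobrinen.
Forcing in Ramsey theory.
arXiv:1704.03898.

\bibitem{DP}
Damir~D. Dzhafarov and Ludovic Patey.
Coloring trees in reverse mathematics.
{\em Adv. Math.}, 318:497--514, 2017. Section numbers refer to the September 2016 preprint, arXiv:1609.02627.

\bibitem{Erdos}
Paul Erd\H{o}s.
On extremal problems of graphs and generalized graphs.
{\em Israel J. Math.}, 2:183--190, 1964.

\bibitem{ER50}
Paul Erd\H{o}s and Richard Rado.
A combinatorial theorem.
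{\em J. London Math. Soc.}, 25:249--255, 1950.

\bibitem{ER52}
Paul Erd\H{o}s and Richard Rado.
Combinatorial theorems on classifications of subsets of a given set.
{\em Proc. London Math. Soc. (3)}, 2:417--439, 1952.

\bibitem{FP}
Emanuele Frittaion and Ludovic Patey.
Coloring the rationals in reverse mathematics.
{\em Computability}, 6, 2017.

\bibitem{HL}
J.~D. Halpern and H.~L\"auchli.
A partition theorem.
{\em Trans. Amer. Math. Soc.}, 124:360--367, 1966.

\bibitem{JS}
Carl~G. Jockusch, Jr. and Robert~I. Soare.
$\Pi^0_1$ classes and degrees of theories.
{\em Trans. Amer. Math. Soc.}, 173:33--56, 1972.

\bibitem{LHZ}
Chris Lambie-Hanson and Andy Zucker.
Polish space partition principles and the Halpern--L\"auchli theorem.
Preprint, 2022.

\bibitem{LHP}
Quentin Le~Hou\'erou and Ludovic Patey.
$\Pi^0_4$ conservation of a Carlson--Simpson lemma for 1-variable words.
arXiv:2607.28116.

\bibitem{LP}
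Lu Liu and Ludovic Patey.
The reverse mathematics of the Ordered Variable Word theorem.
arXiv:2606.12962.

\bibitem{Milliken}
Keith~R. Milliken.
A Ramsey theorem for trees.
{\em J. Combin. Theory Ser. A}, 26(3):215--237, 1979.

\bibitem{PateyTT}
Ludovic Patey.
The strength of the tree theorem for pairs in reverse mathematics.
{\em J. Symbolic Logic}, 81, 2016. arXiv:1505.01057.

\bibitem{PateyHyp}
Ludovic Patey.
Iterative forcing and hyperimmunity in reverse mathematics.
{\em Computability}, 6, 2017.

\bibitem{SS}
David Seetapun and Theodore~A. Slaman.
On the strength of Ramsey's theorem.
{\em Notre Dame J. Formal Logic}, 36(4):570--582, 1995.

\bibitem{Simpson}
Stephen~G. Simpson.
{\em Subsystems of second order arithmetic}.
Cambridge University Press, second edition, 2009.

\end{thebibliography}

\end{document}
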